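\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\IF}{\mathcal{IF}}
\newcommand{\AF}{\mathcal{AF}}
\newcommand{\DF}{\mathcal{DF}}
\newcommand{\SF}{\mathcal{SF}}
\newcommand{\df}[1]{\textbf{#1}}

\title{On free arrangements glued along graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We glue two rational arrangements of rank three to the hyperplanes of a graphic arrangement and determine when the result is inductively free, additionally free, divisionally free, or stair-free. This yields an irreducible stair-free arrangement which is neither additionally nor divisionally free, answering a question of Hoge and R\"ohrle. It also shows that none of these four properties is determined by the complement, even as an algebraic variety.
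\end{abstract}

\maketitle

\section{Introduction}

Denote by $x,y,z$ the coordinates of $\CC^3$, and let $H_0,\dots,H_{15}$ be the kernels of the following forms, in this order:
\begin{gather*}
z,\quad x,\quad x-z,\quad y,\quad y-z,\quad x+y-z,\quad x+y,\quad x-y,\quad x-y-z,\quad x-y+z,\\
2x+y-z,\quad x+2y-z,\quad 2x+y,\quad x+2y,\quad x+y+z,\quad 2x+y+z.
\end{gather*}
Put $\F:=\{H_0,\dots,H_{14}\}$ and $\F^+:=\F\cup\{H_{15}\}$. Both are contained in the cone of the Catalan arrangement of type $G_2$. They are the building blocks of the arrangements studied here.

\begin{definition}\label{def:glued}
Let $\Gamma=(N,E)$ be a simple graph on $N=\{1,\dots,n\}$, and let $M,M^+$ be disjoint subsets of $E$. Let $V$ be the space of all $\bigl(t,(x_e,y_e,z_e)_{e}\bigr)\in\CC^n\times(\CC^3)^{M\cup M^+}$ with $t_1+\dots+t_n=0$ and
\[
x_e+y_e+z_e=t_i-t_j\qquad\text{for all } e=\{i<j\}\in M\cup M^+ .
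\]
The \df{glued arrangement} $\A(\Gamma,M,M^+)$ in $V$ consists of the hyperplanes $H_e:=\ker(t_i-t_j)$ for $e=\{i,j\}\in E$, together with a copy of $\F$ for each $e\in M$ and a copy of $\F^+$ for each $e\in M^+$, written in the coordinates $x_e,y_e,z_e$.
\end{definition}

Thus the hyperplane $H_{14}$ of the copy at $e$ is identified with $H_e$. All glued arrangements are defined over $\QQ$.

\begin{example}
For $M=M^+=\emptyset$ we recover the \df{graphic arrangement} $\Gr_\Gamma$. If $\Gamma$ is a forest and $M\cup M^+=E$, then the forms $t_i-t_j$ of the edges are linearly independent. In this case $\A(\Gamma,M,M^+)$ is the product of the copies of $\F$ and $\F^+$ with an empty arrangement.
\end{example}

Terao conjectured that over a fixed field the intersection lattice of an arrangement decides whether it is free \cite[Conj.~4.138]{OT92}. Tsujie recently found a counterexample over $\mathbb F_{121}$ \cite{Tsu26}, while the question remains open over $\CC$. We consider four classes of free arrangements on which the conjecture is known to hold (see Def.~\ref{def:classes}):
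\begin{enumerate}
\item The \df{inductively free} arrangements $\IF$ are obtained from Terao's addition theorem, where the deletion and the restriction both have to belong to the class \cite[Def.~4.53]{OT92}.
\item The \df{additionally free} arrangements $\AF$ can be built one hyperplane at a time without ever losing freeness \cite{Abe18}.
\item The \df{divisionally free} arrangements $\DF$ come from Abe's division theorem, which only involves the restriction \cite{Abe16}.
\item The \df{stair-free} arrangements $\SF$ arise when addition and division may be combined arbitrarily \cite{Abe18}.
\end{enumerate}
One has $\IF\subseteq\AF\cap\DF$ and $\AF\cup\DF\subseteq\SF$. Confirming a conjecture of Abe, Hoge and R\"ohrle \cite{HR19} exhibited two arrangements in $\AF\setminus\DF$. These are derived from $E_7$ and were verified by computer. The product of one of them with the reflection arrangement of $G_{31}$ lies in $\SF\setminus(\AF\cup\DF)$, and they asked for an irreducible arrangement in this set \cite[Sec.~3.4]{HR19}.

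Our first result locates every glued arrangement with respect to the four classes.

\begin{theorem}[Prop.~\ref{prop:free}--\ref{prop:div}, Prop.~\ref{prop:necessary}]\label{thm:main}
The arrangement $\A=\A(\Gamma,M,M^+)$ is free if and only if $\Gamma$ is chordal. In this case:
\begin{enumerate}
\item $\A$ is inductively free if and only if no cycle of $\Gamma$ has two or more edges in $M\cup M^+$.
\item $\A$ is additionally free if and only if no cycle of $\Gamma$ has all its edges in $M\cup M^+$.
\item $\A$ is divisionally free if and only if no cycle of $\Gamma$ has two or more edges in $M$.
\item $\A$ is stair-free if and only if no cycle of $\Gamma$ has all its edges in $M$.
\end{enumerate}
\end{theorem}

Already a triangle answers the question of Hoge and R\"ohrle.

\begin{theorem}[Example~\ref{ex:triangle}]\label{thm:HR}
Let $\Gamma$ be a triangle, $|M|=2$, and $|M^+|=1$. Then $\A(\Gamma,M,M^+)$ is an irreducible arrangement of $46$ hyperplanes of rank $8$. It is stair-free, but neither additionally nor divisionally free.
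\end{theorem}

The four classes are determined by the intersection lattice, so it is natural to ask whether they are also determined by the topology of the complement. To our knowledge this had not been decided for any of them. For complex line arrangements the topology determines the lattice \cite{JY98}. In higher rank it does not: Eschenbrenner and Falk \cite{EF99} observed that the complement of a parallel connection does not depend on the hyperplanes along which one glues, see also \cite{FP02}. Le, Lowen, and McCullough \cite{LLM26} recently used such constructions to find Koszul Orlik--Solomon algebras of arrangements that are not supersolvable. On the other hand, Tsujie \cite{Tsu20} proved that a large class of arrangements built by gluing along modular flats is divisionally free. We show that the complement carries no information on the four classes in general.

\begin{theorem}[Section~\ref{sec:complements}]\label{thm:top}
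There are six irreducible free arrangements defined over $\QQ$ whose complements are isomorphic as algebraic varieties and which lie, respectively, in
\[
\IF,\qquad(\AF\cap\DF)\setminus\IF,\qquad\AF\setminus\DF,\qquad\DF\setminus\AF,\qquad\SF\setminus(\AF\cup\DF),
\]
and outside $\SF$. In particular, none of the four classes is determined by the diffeomorphism type of the complement or by the Orlik--Solomon algebra.
\end{theorem}

Nor can inductive freeness of a free arrangement be tested on localizations of bounded rank.

\begin{theorem}[Section~\ref{sec:local}]\label{thm:local}
For every $\ell\ge7$ there is an arrangement of rank $\ell$ defined over $\QQ$ which is additionally and divisionally free but not inductively free, and all of whose proper localizations are inductively free.
\end{theorem}

All of this rests on one property of $\F$: it is inductively free, but $H_{14}$ is its only hyperplane whose deletion is free. Gluing along $H_{14}$ blocks this deletion. Our smallest pair with isomorphic complements has rank five (Example~\ref{ex:rank5}), which leaves one case open.

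\begin{problem}
Does the complement of an arrangement of rank four determine whether it is inductively free?
\end{problem}

Section~\ref{sec:pre} collects the facts we need on freeness and parallel connections, and Section~\ref{sec:rank3} treats $\F$ and $\F^+$. The conditions of Theorem~\ref{thm:main} are shown to be sufficient in Section~\ref{sec:chordal} and necessary in Section~\ref{sec:converse}. The last two sections deal with complements and localizations.

\section{Preliminaries}\label{sec:pre}

\subsection{Freeness}

An \df{arrangement} $\A$ is a finite set of linear hyperplanes $H=\ker\alpha_H$ in a finite-dimensional complex vector space $V$. We write $\A\setminus H$ for the deletion and $\A^H$ for the restriction with respect to $H\in\A$. The \df{localization} at an intersection $X$ of hyperplanes of $\A$ is $\A_X=\{H\in\A\mid X\subseteq H\}$. The complement of $\A$ is denoted by $U(\A)$. If $\A$ is nonempty, $\mathbb PU(\A)$ is its image in $\mathbb P(V)$.

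The \df{factors} of $\A$ are the connected components of the matroid of the forms $\alpha_H$, and $c(\A)$ is their number. Up to an empty arrangement, $\A$ is the product of its factors. We call $\A$ \df{irreducible} if $c(\A)=1$, and $H\in\A$ a \df{separator} if $\{H\}$ is a factor.

\begin{definition}
Let $S$ be the ring of polynomial functions on $V$, and let $D(\A)$ be the $S$-module of derivations $\theta$ of $S$ with $\theta(\alpha_H)\in\alpha_HS$ for all $H\in\A$. The arrangement is \df{free} if $D(\A)$ is free. The multiset of polynomial degrees of a homogeneous basis is then denoted by $\exp(\A)$.

A hyperplane $H$ of a free arrangement $\A$ is \df{admissible} if $\A^H$ is free and $\exp(\A^H)\subseteq\exp(\A)$ as multisets.
\end{definition}

\begin{theorem}[{\cite[Thm.~4.46, Thm.~4.51]{OT92}}]\label{thm:AD}
For $H\in\A$, any two of the following imply the third:
\begin{enumerate}
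\item $\A$ is free with exponents $(d_1,\dots,d_{\ell-1},d_\ell)$;
\item $\A\setminus H$ is free with exponents $(d_1,\dots,d_{\ell-1},d_\ell-1)$;
\item $\A^H$ is free with exponents $(d_1,\dots,d_{\ell-1})$.
\end{enumerate}
If $\A$ is free, then $H$ is admissible if and only if $\A\setminus H$ is free.
\end{theorem}

\begin{proposition}[{\cite[Prop.~4.29]{OT92}}]\label{prop:ones}
A free arrangement $\A$ has exactly $c(\A)$ exponents equal to $1$. Consequently $c(\A^H)\le c(\A)$ for every admissible $H$.
\end{proposition}

Every arrangement of rank at most two is free, so all of its hyperplanes are admissible.

\subsection{The four classes}

\begin{definition}\label{def:classes}
Each of $\IF$, $\AF$, $\DF$, $\SF$ is the smallest class $\X$ that contains the empty arrangements, and that contains a free arrangement $\A$ whenever $\A$ has an admissible hyperplane $H$ with
\[
\begin{array}{ll}
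\A\setminus H\in\X\text{ and }\A^H\in\X&\text{for }\X=\IF,\\
\A\setminus H\in\X&\text{for }\X=\AF,\\
\A^H\in\X&\text{for }\X=\DF,\\
\A\setminus H\in\X\text{ or }\A^H\in\X&\text{for }\X=\SF.
\end{array}
\]
\end{definition}

These are the usual classes, as recalled in \cite[Sec.~2]{HR19}. For the addition steps this follows from Theorem~\ref{thm:AD}. For the division steps, Abe's theorem \cite[Thm.~1.1]{Abe16} says that $\A$ is free if $\A^H$ is free and $\chi(\A^H,t)$ divides $\chi(\A,t)$. Since the exponents are the roots of the characteristic polynomial \cite[Thm.~4.137]{OT92}, this happens exactly when $\A$ is free and $H$ is admissible.

Taking the product with an empty arrangement does not affect membership in any of the classes. Products of inductively free arrangements are inductively free \cite[Prop.~2.10]{HR15}.

\subsection{Graphic arrangements}

For an edge $e$ of $\Gamma$ we have $\Gr_\Gamma\setminus H_e=\Gr_{\Gamma-e}$ and $\Gr_\Gamma^{H_e}\cong\Gr_{\Gamma/e}$, where parallel edges of the contraction $\Gamma/e$ are identified. Recall that a graph is \df{chordal} if it has no induced cycle of length at least four.

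\begin{theorem}[Stanley, see \cite{ER94}]\label{thm:stanley}
The arrangement $\Gr_\Gamma$ is free if and only if $\Gamma$ is chordal.
\end{theorem}

\begin{lemma}[{\cite[Lemma~2]{RTL76}}]\label{lem:RTL}
Let $(N,E')$ and $\Gamma=(N,E)$ be chordal graphs with $E'\subsetneq E$. Then $\Gamma-e$ is chordal for some $e\in E\setminus E'$.
\end{lemma}

\subsection{Parallel connections}

\begin{definition}
Let $\B$ and $\Cc$ be arrangements in $V_1$ and $V_2$ with distinguished hyperplanes $\ker\beta\in\B$ and $\ker\gamma\in\Cc$. Their \df{parallel connection} $\B\vee\Cc$ is the arrangement in
\[
\{(v_1,v_2)\in V_1\times V_2\mid\beta(v_1)=\gamma(v_2)\}
\]
formed by the preimages of the hyperplanes of $\B$ and of $\Cc$.
\end{definition}

We regard $\B$ and $\Cc$ as subarrangements of $\B\vee\Cc$. They share exactly one hyperplane $G$, and we say that $\Cc$ is attached to $\B$ along $G$. Rescaling $\beta$ or $\gamma$ gives a linearly isomorphic arrangement. If several arrangements are attached along hyperplanes of $\B$, the order in which this is done is irrelevant. Thus $\A(\Gamma,M,M^+)$ arises by attaching copies of $\F$ and $\F^+$ to $\Gr_\Gamma$.

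The next lemma is known; its first part is the observation from \cite{EF99} mentioned above. We include the short proof.

\begin{lemma}\label{lem:par}
Let $\A=\B\vee\Cc$.
\begin{enumerate}
\item There is an isomorphism of varieties $U(\A)\cong U(\B)\times\mathbb PU(\Cc)$.
\item The arrangement $\A$ is free if and only if $\B$ and $\Cc$ are free. In this case $\exp(\A)$ is the multiset sum of $\exp(\B)$ and $\exp(\Cc)$ with one entry $1$ removed, and $c(\A)=c(\B)+c(\Cc)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates $(g,u)$ on $V_1$ and $(g,v)$ on $V_2$, where $g$ stands for $\beta$ and $\gamma$, respectively, and $u,v$ are tuples. Then $(g,u,v)$ are coordinates for $\A$. As $g$ does not vanish on the complements, $(g,u,v)\mapsto((g,u),[g:v])$ is the isomorphism in (1).

Write $D_0(\A):=\{\theta\in D(\A)\mid\theta(g)=0\}$, and similarly for $\B$ and $\Cc$. Subtracting $\theta(g)/g$ times the Euler derivation $\theta_E$ from $\theta$ shows that $D(\A)=S\theta_E\oplus D_0(\A)$. A derivation annihilating $g$ is the sum of a part involving only the $\partial_{u_i}$ and a part involving only the $\partial_{v_j}$. The first part annihilates the forms of $\Cc$, and the second those of $\B$. Hence
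\[
D_0(\A)=\bigl(D_0(\B)\otimes_\CC\CC[v]\bigr)\oplus\bigl(D_0(\Cc)\otimes_\CC\CC[u]\bigr).
\]
Graded direct summands of graded free $S$-modules are free, and adjoining variables does not affect freeness. This proves the claims on freeness and exponents. The formula for $c(\A)$ follows from Proposition~\ref{prop:ones}.
\end{proof}

\begin{lemma}\label{lem:moves}
Let $\A=\B\vee\Cc$ be free, with common hyperplane $G$.
\begin{enumerate}
\item For $H\in\Cc\setminus G$ we have $\A\setminus H=\B\vee(\Cc\setminus H)$ and $\A^H=\B\vee\Cc^H$, where $\Cc^H$ is attached along $G\cap H$. Moreover, $H$ is admissible in $\A$ if and only if it is admissible in $\Cc$. The same holds with $\B$ and $\Cc$ interchanged.
\item If $G$ is a separator of neither $\B$ nor $\Cc$, then $G$ is not admissible in $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two identities in (1) follow from the definition. By Lemma~\ref{lem:par}, $\A^H$ is free if and only if $\Cc^H$ is. In this case $\exp(\A^H)\subseteq\exp(\A)$ is equivalent to $\exp(\Cc^H)\subseteq\exp(\Cc)$.

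For (2), note that $\A^G=\B^G\times\Cc^G$. The factor of $\B$ containing $G$ has a nonempty restriction to $G$, and the other factors are unchanged. So $c(\B^G)\ge c(\B)$, and likewise $c(\Cc^G)\ge c(\Cc)$. Therefore
\[
c(\A^G)\ge c(\B)+c(\Cc)>c(\A),
\]
and Proposition~\ref{prop:ones} shows that $G$ is not admissible.
\end{proof}

Some attachments are harmless. We say that $\Cc$ can be \df{built from} $G\in\Cc$ if its hyperplanes can be ordered, beginning with $G$, so that every initial segment is free. An arrangement of rank at most two can be built from each of its hyperplanes.

\begin{lemma}\label{lem:harmless}
Let $\X$ be one of the four classes and $\B\in\X$. Suppose that $\Cc$ has rank at most three and can be built from the hyperplane $G$ along which it is attached. Then $\B\vee\Cc\in\X$.
\end{lemma}

\begin{proof}
We use induction on $|\Cc|$. If $\Cc=\{G\}$, then $\B\vee\Cc$ is the product of $\B$ with an empty arrangement. Otherwise let $H$ be the last hyperplane in the ordering. It is admissible in $\Cc$ by Theorem~\ref{thm:AD}, and hence in the free arrangement $\B\vee\Cc$. The deletion $\Cc\setminus H$ can be built from $G$. The restriction $\Cc^H$ has rank at most two, so it can be built from $G\cap H$. By Lemma~\ref{lem:moves}(1) and induction, both $(\B\vee\Cc)\setminus H$ and $(\B\vee\Cc)^H$ lie in $\X$.
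\end{proof}

\section{Two arrangements of rank three}\label{sec:rank3}

\begin{definition}
Let $\Cc$ be an irreducible free arrangement of rank at least two, and let $G\in\Cc$. We call $\Cc$ \df{locked} at $G$ if no hyperplane other than $G$ is admissible. We call it \df{weakly locked} at $G$ if $\Cc\setminus H$ is locked at $G$ for every admissible $H\ne G$.
\end{definition}

In particular, a locked arrangement is weakly locked.

For $1\le i\le15$ let $L_i$ be the line cut out by $H_i$ in the affine plane $z=1$. Table~\ref{tab:points} lists all points in which these lines meet. A point is given by its $x$-coordinate, except on $L_1$ and $L_2$, where we use the $y$-coordinate. Each point of $L_i$ appears once in row $i$, namely in the first of the three middle columns to which it belongs.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{5pt}
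\begin{tabular}{rlllll}
\toprule
$i$&$L_i$&on some $L_j$, $j<i$&on some $L_j$, $i<j\le14$&on $L_{15}$&exponents\\
\midrule
1&$x=0$&&$-1,0,\frac12,1$&&$(1,0,1)$\\
2&$x=1$&&$-2,-1,-\frac12,0,1,2$&$-3$&$(1,0,2)$\\
3&$y=0$&$0,1$&$-1,\frac12$&$-\frac12$&$(1,1,2)$\\
4&$y=1$&$0,1$&$-2,-1,-\frac12,2$&&$(1,2,2)$\\
5&$x+y=1$&$0,1$&$-1,\frac12,2$&$-2$&$(1,2,3)$\\
6&$x+y=0$&$-1,0,1$&$-\frac12,\frac12$&&$(1,3,3)$\\
7&$x-y=0$&$0,\frac12,1$&$-\frac12,\frac13$&$-\frac13$&$(1,3,4)$\\
8&$x-y=1$&$0,\frac12,1,2$&$\frac13,\frac23$&&$(1,4,4)$\\
9&$x-y=-1$&$-1,-\frac12,0,1$&$-\frac23,-\frac13$&&$(1,4,5)$\\
10&$2x+y=1$&$0,\frac13,\frac12,\frac23,1$&$2$&&$(1,5,5)$\\
11&$x+2y=1$&$-1,-\frac13,0,\frac13,1$&$-3$&&$(1,5,6)$\\
12&$2x+y=0$&$-1,-\frac12,-\frac13,0,\frac13,1$&&&$(1,6,6)$\\
13&$x+2y=0$&$-2,-\frac23,0,\frac23,1,2$&&&$(1,6,7)$\\
14&$x+y=-1$&$-3,-2,-1,-\frac12,0,1,2$&&&$(1,7,7)$\\
15&$2x+y=-1$&$-2,-1,-\frac23,-\frac12,-\frac13,0,1$&&&$(1,7,8)$\\
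\bottomrule
\end{tabular}
\medskip
\caption{The intersection points on $L_i$ and the exponents of $\{H_0,\dots,H_i\}$.}
\label{tab:points}
\end{table}

\begin{proposition}\label{prop:F}
The arrangements $\F$ and $\F^+$ have the following properties.
\begin{enumerate}
\item They are inductively free with exponents $(1,7,7)$ and $(1,7,8)$, and both can be built from $H_0$.
\item The arrangement $\F$ is locked at $H_{14}$.
\item The arrangement $\F^+$ is weakly locked at $H_{14}$, and $H_{15}$ is admissible in $\F^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Cc\subseteq\F^+$ contain $H_0$ and $H_i$, where $i\ge1$, and suppose that the other affine lines of $\Cc$ meet $L_i$ in $k$ points. Then $\Cc^{H_i}$ has $k+1$ elements, so its exponents are $(1,k)$.

We apply this to $\Cc=\{H_0,\dots,H_i\}$. For $i=1,\dots,15$ the third column of the table gives
\[
k=0,\,0,\,2,\,2,\,2,\,3,\,3,\,4,\,4,\,5,\,5,\,6,\,6,\,7,\,7.
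\]
Starting from $\exp(\{H_0\})=(1,0,0)$, Theorem~\ref{thm:AD} applies at every step and gives the last column. All restrictions have rank at most two, so (1) follows. By Proposition~\ref{prop:ones}, a free arrangement with exponents $(1,7,7)$ or $(1,7,8)$ is irreducible.

The affine lines have six directions, so the restriction to $H_0$ has exponents $(1,5)$. Thus $H_0$ is admissible in neither $\F$ nor $\F^+$. A hyperplane $H_i$ with $i\ge1$ is admissible in $\F$ if and only if the third and fourth columns of row $i$ contain seven points together. They contain at most six for $i\le13$, which proves (2).

In $\F^+$, admissibility of $H_i$ means that row $i$ contains seven or eight points. Rows $2$, $14$, and $15$ contain seven points, and all other rows at most six. We already know that $\F^+\setminus H_{15}=\F$ is locked. The arrangement $\F^+\setminus H_2$ is free with exponents $(1,7,7)$. By row $2$, the point $(1,-3)$ lies only on $L_2$ and $L_{15}$, so just six points remain on $L_{15}$ after $L_2$ is deleted. Hence no hyperplane of $\F^+\setminus H_2$ other than $H_{14}$ has a restriction with eight elements. This proves (3).
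\end{proof}

\section{Chordal graphs}\label{sec:chordal}

We now establish the positive half of Theorem~\ref{thm:main}. Throughout, $\A=\A(\Gamma,M,M^+)$, and the edges in $M\cup M^+$ are called \df{marked}.

\begin{proposition}\label{prop:free}
The arrangement $\A$ is free if and only if $\Gamma$ is chordal. Its exponents are then those of $\Gr_\Gamma$, together with $7,7$ for each edge in $M$ and $7,8$ for each edge in $M^+$.
\end{proposition}

\begin{proof}
Combine Lemma~\ref{lem:par}, Theorem~\ref{thm:stanley}, and Proposition~\ref{prop:F}(1).
\end{proof}

\begin{proposition}\label{prop:add}
Let $\Gamma$ be chordal. If the marked edges contain no cycle, then $\A\in\AF$. If no two marked edges lie on a common cycle, then $\A\in\IF$.
\end{proposition}

\begin{proof}
Under either hypothesis the marked edges form a forest. We prove both claims by induction on $|E|$. If all edges are marked, then $\A$ is a product of copies of $\F$ and $\F^+$ with an empty arrangement, so $\A\in\IF$.

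Otherwise, since forests are chordal, Lemma~\ref{lem:RTL} provides an unmarked edge $e$ for which $\Gamma-e$ is chordal. Then $H_e$ is admissible in $\Gr_\Gamma$ by Theorems~\ref{thm:AD} and~\ref{thm:stanley}, and hence in $\A$ by Lemma~\ref{lem:moves}(1). The deletion $\A\setminus H_e=\A(\Gamma-e,M,M^+)$ inherits either hypothesis. This proves the first claim.

For the second claim we also have to consider $\A^{H_e}$. The graph $\Gamma/e$ is chordal because $\Gr_\Gamma^{H_e}$ is free. Two marked edges cannot be identified in $\Gamma/e$, as they would form a triangle with $e$. Thus $\A^{H_e}\cong\A(\Gamma/e,M,M^+)$. A cycle of $\Gamma/e$ through two marked edges would give such a cycle in $\Gamma$, after inserting $e$ if necessary. So $\A^{H_e}\in\IF$ by induction.
\end{proof}

\begin{proposition}\label{prop:div}
Let $\Gamma$ be chordal. If $M$ contains no cycle, then $\A\in\SF$. If no two edges of $M$ lie on a common cycle, then $\A\in\DF$.
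\end{proposition}

\begin{proof}
Let $\X$ be $\SF$ in the first case and $\DF$ in the second. We use induction on $|M^+|$. For $M^+=\emptyset$ the claim follows from Proposition~\ref{prop:add}.

Let $e\in M^+$, and let $H$ be the hyperplane $H_{15}$ of the copy of $\F^+$ at $e$. It is admissible in $\A$ by Proposition~\ref{prop:F}(3) and Lemma~\ref{lem:moves}(1). The restriction $\A^H$ is obtained by attaching an arrangement of rank two to $\A(\Gamma,M,M^+\setminus\{e\})$. By induction and Lemma~\ref{lem:harmless} we get $\A^H\in\X$, and therefore $\A\in\X$.
\end{proof}

\section{The converse direction}\label{sec:converse}

\subsection{Two obstructions}

The arguments here do not need a graphic arrangement. Let $\B$ be any free arrangement, and let $G_1,\dots,G_m\in\B$, where repetitions are allowed. Let $\A$ be obtained from $\B$ by attaching, for each $i$, an arrangement $\Cc_i$ along $G_i$. We assume that $\Cc_i$ is weakly locked at $G_i$. Then $\A$ is free by Lemma~\ref{lem:par}.

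\begin{lemma}\label{lem:blocked}
Suppose that each $G_i$ is either not a separator of $\B$ or equal to some $G_j$ with $j\ne i$. Then every admissible hyperplane $H$ of $\A$ is of one of the following kinds.
\begin{enumerate}
\item[(a)] It is an admissible hyperplane of $\B$ different from all $G_i$. Then $\A\setminus H$ and $\A^H$ arise by attaching the $\Cc_i$ to the free arrangements $\B\setminus H$ and $\B^H$, along $G_i$ and $G_i\cap H$, respectively.
\item[(b)] It is an admissible hyperplane of some $\Cc_i$ different from $G_i$. Then $\A\setminus H$ arises by replacing $\Cc_i$ with $\Cc_i\setminus H$, which is locked at $G_i$.
\end{enumerate}
If every $\Cc_i$ is locked at $G_i$, then \textup{(b)} does not occur.
\end{lemma}

\begin{proof}
Write $\A=\B_i\vee\Cc_i$, where $\B_i$ consists of $\B$ and the $\Cc_j$ with $j\ne i$. Each $\Cc_j$ is irreducible of rank at least two and so has no separator. By hypothesis, $G_i$ is therefore a separator of neither $\B_i$ nor $\Cc_i$. Lemma~\ref{lem:moves}(2) shows that $G_i$ is not admissible in $\A$. The remaining statements follow from Lemma~\ref{lem:moves}(1).
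\end{proof}

\begin{proposition}\label{prop:dependent}
Suppose that the family $(\alpha_{G_1},\dots,\alpha_{G_m})$ is linearly dependent. Then $\A\notin\AF$. If every $\Cc_i$ is locked at $G_i$, then $\A\notin\SF$.
\end{proposition}

\begin{proof}
We argue by induction on $|\A|$. After making some of the $\Cc_i$ part of $\B$, we may assume that the family is minimally dependent. Then either $m=2$ and $G_1=G_2$, or the $G_i$ form a circuit of $\B$. In both cases Lemma~\ref{lem:blocked} applies.

Let $H$ be admissible in $\A$. In case (a) the forms remain dependent after deleting $H$ and after restricting to $H$. So $\A\setminus H$ and $\A^H$ satisfy the same hypotheses as $\A$. In case (b) this is true for $\A\setminus H$.

By induction, no admissible deletion of $\A$ lies in $\AF$. If all $\Cc_i$ are locked, then only (a) occurs, and no admissible deletion or restriction lies in $\SF$. Since $\A$ is nonempty, both claims follow.
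\end{proof}

\begin{proposition}\label{prop:connected}
Suppose that $m=2$ and that $G_1$ and $G_2$ belong to the same factor of $\B$. Then $\A\notin\IF$. If both $\Cc_i$ are locked at $G_i$, then $\A\notin\DF$.
\end{proposition}

\begin{proof}
Again we use induction on $|\A|$. Let $\B_0$ be the factor containing $G_1$ and $G_2$. Either $G_1=G_2$, or neither of them is a separator of $\B$. So Lemma~\ref{lem:blocked} applies to every admissible $H\in\A$.

In case (a) we claim that $G_1\cap H$ and $G_2\cap H$ belong to the same factor of $\B^H$. This is clear if $H\notin\B_0$. If $H\in\B_0$, then
\[
c(\B)-1+c(\B_0^H)=c(\B^H)\le c(\B)
\]
by Proposition~\ref{prop:ones}, so $\B_0^H$ is irreducible. Thus $\A^H$ satisfies the same hypotheses as $\A$. By induction $\A^H\notin\IF$, and $\A^H\notin\DF$ if both $\Cc_i$ are locked.

In case (b), which does not occur if both $\Cc_i$ are locked, induction gives $\A\setminus H\notin\IF$. Hence no admissible hyperplane meets the requirement of Definition~\ref{def:classes}.
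\end{proof}

\subsection{Classification of glued arrangements}

\begin{proposition}\label{prop:necessary}
Let $\Gamma$ be chordal. The conditions in Theorem~\ref{thm:main}\textup{(1)--(4)} are necessary.
\end{proposition}

\begin{proof}
Suppose that a cycle of $\Gamma$ consists of marked edges. Let $\Cc_1,\dots,\Cc_m$ be the copies attached along these edges, and let $\B$ consist of $\Gr_\Gamma$ and all other copies. The $\Cc_i$ are weakly locked by Proposition~\ref{prop:F}, and they are locked if the cycle is contained in $M$. The forms of a cycle are dependent, so Proposition~\ref{prop:dependent} gives necessity in (2) and (4).

Now suppose that two marked edges lie on a common cycle. Let $\Cc_1,\Cc_2$ be the copies attached along them, and define $\B$ as before. The two hyperplanes lie in a common circuit of $\B$, and hence in the same factor. Proposition~\ref{prop:connected} gives necessity in (1) and (3).
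\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{example}\label{ex:triangle}
Let $\Gamma=K_3$ be a triangle, so that $\exp(\Gr_\Gamma)=(1,2)$. Every $\A(K_3,M,M^+)$ is free with a single exponent equal to $1$, and is therefore irreducible. Theorem~\ref{thm:main} gives:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ccl}
\toprule
|M|&|M^+|&\A(K_3,M,M^+)\\
\midrule
0&0&\text{in }\IF\\
0&2&\text{in }(\AF\cap\DF)\setminus\IF\\
2&0&\text{in }\AF\setminus\DF\\
0&3&\text{in }\DF\setminus\AF\\
2&1&\text{in }\SF\setminus(\AF\cup\DF)\\
3&0&\text{not in }\SF\\
\bottomrule
\end{array}
\]
The arrangement in the fifth row has exponents $(1,2,7,7,7,7,7,8)$, so it has rank $8$ and $46$ hyperplanes. This proves Theorem~\ref{thm:HR}.
\end{example}

\section{Complements}\label{sec:complements}

Attaching $\F$ along $H_0$ or along $H_{14}$ produces the same complement, but only the second choice creates an obstruction.

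\begin{example}\label{ex:rank5}
Let $\A_0$ be the parallel connection of two copies of $\F$ along their hyperplanes $H_0$, and let $\A_{14}$ be the one along their hyperplanes $H_{14}$. Both consist of $29$ hyperplanes in $\CC^5$ and are free with exponents $(1,7,7,7,7)$. Both complements are isomorphic to $U(\F)\times\mathbb PU(\F)$. The arrangement $\A_0$ is inductively free by Lemma~\ref{lem:harmless}. In contrast, $\A_{14}$ has no admissible hyperplane at all, by Lemma~\ref{lem:moves} and Proposition~\ref{prop:F}(2).
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Let $\A=\A(K_3,M,M^+)$ be one of the six arrangements of Example~\ref{ex:triangle}. Attach $3-|M|$ further copies of $\F$ and $3-|M^+|$ further copies of $\F^+$, identifying the hyperplane $H_0$ of each new copy with a fixed hyperplane of $\Gr_{K_3}$. Call the result $\widetilde\A$. By Lemma~\ref{lem:par}, it is an irreducible free arrangement of $90$ hyperplanes in $\CC^{14}$, and
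\[
U(\widetilde\A)\cong U(\Gr_{K_3})\times\mathbb PU(\F)^3\times\mathbb PU(\F^+)^3 .
\]
The right-hand side is the same in all six cases.

Let $\X$ be one of the four classes. If $\A\in\X$, then $\widetilde\A\in\X$ by Lemma~\ref{lem:harmless} and Proposition~\ref{prop:F}(1). If $\A\notin\X$, then the proof of Proposition~\ref{prop:necessary} applies to $\widetilde\A$ as well, with the new copies regarded as part of $\B$. So $\widetilde\A$ belongs to exactly the same classes as $\A$.

Finally, the Orlik--Solomon algebra is isomorphic to the cohomology ring of the complement \cite[Thm.~5.90]{OT92}, so these six algebras are isomorphic too.
\end{proof}

\section{Localizations}\label{sec:local}

For $n\ge4$ let $\Gamma_n$ be the graph on $\{1,\dots,n\}$ in which $i$ and $j$ are adjacent when $1\le|i-j|\le2$. It is a strip of triangles and is chordal. We mark its two end edges $\{1,2\}$ and $\{n-1,n\}$.

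\begin{lemma}\label{lem:strip}
The two marked edges of $\Gamma_n$ lie on a common cycle, and every such cycle passes through all vertices.
\end{lemma}

\begin{proof}
The marked edges form a cycle together with the path through the odd vertices and the path through the even vertices. Suppose that a cycle contains both marked edges and avoids a vertex $k$. Then $3\le k\le n-2$, and the cycle has at least two edges between $\{1,\dots,k-1\}$ and $\{k+1,\dots,n\}$. But $\{k-1,k+1\}$ is the only such edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $n=\ell-3$, let $M^+$ consist of the two marked edges of $\Gamma_n$, and put $\A:=\A(\Gamma_n,\emptyset,M^+)$. Its rank is $(n-1)+4=\ell$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:strip} it lies in $(\AF\cap\DF)\setminus\IF$.

Let $\A_X\ne\A$ be a localization. It contains every hyperplane of $\A$ whose form lies in the span of its own forms. Its intersection with $\Gr_{\Gamma_n}$ is therefore $\Gr_{\Gamma'}$, where $\Gamma'$ is the disjoint union of the subgraphs induced on the parts of a partition of the vertices. In particular, $\Gamma'$ is chordal. Likewise, the intersection $\Cc_e$ of $\A_X$ with the copy of $\F^+$ at $e\in M^+$ is either the whole copy or has rank at most two. Let $M'$ be the set of edges for which it is the whole copy.

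If $|M'|=2$, then $\Gamma'\ne\Gamma_n$, so the partition has at least two parts. By Lemma~\ref{lem:strip}, no cycle of $\Gamma'$ then contains both marked edges. Thus in all cases $\A(\Gamma',\emptyset,M')$ is inductively free by Proposition~\ref{prop:add}.

It remains to add the arrangements $\Cc_e$ with $e\in M^+\setminus M'$, which have rank at most two. If $H_e\in\Cc_e$, this is a parallel connection, and Lemma~\ref{lem:harmless} applies. If $H_e\notin\Cc_e$, then $\alpha_{H_e}$ is not in the span of the forms of $\Cc_e$. The span of the forms of the copy at $e$ meets the span of all other forms of $\A$ only in $\CC\alpha_{H_e}$. Hence $\Cc_e$ splits off $\A_X$ as a product. Both operations preserve inductive freeness, so $\A_X\in\IF$.
\end{proof}

\begin{thebibliography}{LLM26}

\bibitem[Abe16]{Abe16}
T.~Abe, \emph{Divisionally free arrangements of hyperplanes}, Invent. Math. \textbf{204} (2016), 317--346.

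\bibitem[Abe18]{Abe18}
T.~Abe, \emph{Addition-deletion theorem for free hyperplane arrangements and combinatorics}, arXiv:1811.03780.

\bibitem[EF99]{EF99}
C.~Eschenbrenner and M.~Falk, \emph{Orlik--Solomon algebras and Tutte polynomials}, J. Algebraic Combin. \textbf{10} (1999), 189--199.

\bibitem[ER94]{ER94}
P.~H. Edelman and V.~Reiner, \emph{Free hyperplane arrangements between $A_{n-1}$ and $B_n$}, Math. Z. \textbf{215} (1994), 347--365.

\bibitem[FP02]{FP02}
M.~Falk and N.~Proudfoot, \emph{Parallel connections and bundles of arrangements}, Topology Appl. \textbf{118} (2002), 65--83.

\bibitem[HR15]{HR15}
T.~Hoge and G.~R\"ohrle, \emph{On inductively free reflection arrangements}, J. Reine Angew. Math. \textbf{701} (2015), 205--220.

\bibitem[HR19]{HR19}
T.~Hoge and G.~R\"ohrle, \emph{Some remarks on free arrangements}, arXiv:1903.01438.

\bibitem[JY98]{JY98}
T.~Jiang and S.~S.-T. Yau, \emph{Intersection lattices and topological structures of complements of arrangements in $\mathbb{CP}^2$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{26} (1998), 357--381.

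\bibitem[LLM26]{LLM26}
T.~Le, C.~Lowen, and J.~McCullough, \emph{Koszul Orlik--Solomon algebras from non-supersolvable arrangements}, arXiv:2609.03836.

\bibitem[OT92]{OT92}
P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math. Wiss. 300, Springer, 1992.

\bibitem[RTL76]{RTL76}
D.~J. Rose, R.~E. Tarjan, and G.~S. Lueker, \emph{Algorithmic aspects of vertex elimination on graphs}, SIAM J. Comput. \textbf{5} (1976), 266--283.

\bibitem[Tsu20]{Tsu20}
S.~Tsujie, \emph{Modular construction of free hyperplane arrangements}, SIGMA \textbf{16} (2020), Paper 080.

\bibitem[Tsu26]{Tsu26}
S.~Tsujie, \emph{A counterexample to Terao's conjecture for free hyperplane arrangements over $\mathbb F_{121}$}, arXiv:2611.35004.

\end{thebibliography}

\end{document}
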